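\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\adj{\operatorname{adj}}
\allowdisplaybreaks[3]

\begin{document}

\title{The largest rogue-like waves from collisions of mKdV solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The net peak-to-trough height in soliton collisions for the modified Korteweg-de Vries equation is maximized over all times, speeds and polarities.
For any number of solitons on any constant background, the largest drop between two points is shown to equal the minimum in an interpolation problem for Blaschke products.
On a zero background, this determines the best ratio between the net height and the tallest incoming wave for every number of solitons. For two solitons the ratio is $2.486$.
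For two solitons on a non-zero background, the best ratio is $2.72\ldots$, approached at the speed ratio $19/3$.
Both constants are sharp, and they exceed the values $2.41$ and $2.65$ found at the symmetric instant of a collision.
\end{abstract}

\maketitle

\emph{Introduction} ---
Colliding solitons of opposite polarity provide a simple mechanism for rogue waves \cite{Slu.Pel}.
For the modified Korteweg-de Vries (mKdV) equation
\[ u_t+6u^2u_x+u_{xxx}=0, \]
the peak of such a collision is well understood.
Under optimal focusing it is the sum of the incoming amplitudes, as shown by Slunyaev and Pelinovsky \cite{Slu.Pel} for a zero background and by Slunyaev \cite{Slu} for a non-zero background.
Sharp bounds on the peak are also known for finite-gap solutions \cite{Ber.Tov,Wri}.

Anco and Maan \cite{Anc.Maa} pointed out that the troughs matter as well.
They call a wave \emph{rogue-like} if its net height $\max_x u-\min_x u$ is at least twice the amplitude $A$ of the tallest incoming wave.
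For two solitons they examined numerically the profile at the instant when it is symmetric.
They found net heights up to $2.41A$ on a zero background, and up to $2.65A$ for waves of equal amplitude on a non-zero background.

The symmetric instant is not optimal: as it passes, one trough deepens to first order while the peak falls only to second order.
Finding the true maximum is a two-point problem, which the bounds on the peak do not solve.
Here it is solved by combining Darboux matrices \cite{Mat.Sal} with Pick interpolation and the classical duality for extremal problems on bounded analytic functions \cite{Gar}.
Theorem~\ref{thm:dual} gives an exact formula for any number of solitons and any background.
Theorems~\ref{thm:N}, \ref{thm:two} and \ref{thm:bg} derive the sharp ratios from it.
All decimal values in the proofs are evaluations of elementary expressions.

\medskip
\emph{Modified Korteweg-de Vries solitons} ---
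By the reflection $u\to-u$, the background can be taken to be $b\geq0$.
A solitary wave with parameter $\kappa>2b$ has speed $v=\kappa^2+2b^2$.
Its amplitude relative to the background is $\kappa-2b$ for an up wave and $\kappa+2b$ for a down wave.
The $N$-soliton profiles at a fixed time are generated by the B\"acklund transformations \cite{Wad,Mat.Sal}
\begin{equation}\label{chain}
u_0=b,\qquad u_j=u_{j-1}+\kappa_j\sin\theta_j,\qquad \theta_j'=-(u_{j-1}+u_j),\qquad u=u_N .
\end{equation}
Here $u$ has the background $(-1)^Nb$ and the angles $\theta_j(0)$ are arbitrary.
Exceptional angles give limiting profiles in which some solitons are at infinity.
Define
\[ V(L)=\max_{\theta_1(0),\ldots,\theta_N(0)}\big(u(0)-u(L)\big),\qquad W=\sup_{L>0}V(L). \]
The family \eqref{chain} is invariant under translations, under $x\to-x$, and under $(u,b)\to(-u,-b)$.
Hence $V$ does not depend on the sign of $b$, and $W$ is the supremum of the net height over all collisions with the given speeds and over all times.
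The function $V$ is defined and continuous in $(L,\kappa_j,b)$ for all $\kappa_j>0$.
Equal values of $\kappa_j$ give multiple-pole solutions \cite{Wad.Ohk}, and $\kappa_j=2b$ gives an algebraic soliton \cite{Ono}.

Let $\sigma_1,\sigma_3$ be the Pauli matrices, $J=\sigma_3\sigma_1$ and $e=(1,1)^T/\sqrt2$.
Put $U=\frac12\lambda\sigma_3+uJ$, $U_0=\frac12\lambda\sigma_3+bJ$ and $E=\exp(LU_0)$.
By \eqref{chain}, the Darboux matrix
\[ D(\lambda,x)=(\lambda-\kappa_NS_N)\cdots(\lambda-\kappa_1S_1),\qquad S_j=\sigma_3\cos\theta_j+\sigma_1\sin\theta_j, \]
satisfies $D_x=UD-DU_0$.
Thus $D(\lambda,L)E\,D(\lambda,0)^{-1}$ is the transfer matrix of $\psi_x=U\psi$, which is entire in $\lambda$.
Moreover $e^TDe=\lambda^N-(u-b)\lambda^{N-1}+\cdots$, and
\begin{equation}\label{sym}
\det D=P(\lambda):=\prod_j(\lambda^2-\kappa_j^2),\qquad D(-\lambda)=(-1)^NJD(\lambda)J^{-1}.
\end{equation}
For imaginary $\lambda$, the matrix $D/|P|^{1/2}$ is unitary.

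Suppose the $\kappa_j$ are distinct.
The angles can be chosen successively so that the kernels of $D(\kappa_j,0)$ are any prescribed real lines, and $E(\kappa_j)$ carries these lines to the kernels of $D(\kappa_j,L)$.
Two real monic matrix polynomials of degree $N$ that obey \eqref{sym} and have the same kernels are equal, since their quotient is entire and tends to $1$.
So every such polynomial is a Darboux matrix, and the order of the $\kappa_j$ is immaterial.
The $j$th soliton is at infinity exactly when its kernel is an eigenline of $U_0(\kappa_j)$.

\medskip
\emph{Net height of $N$ solitons} ---
The eigenvalues $\pm k/2$ of $U_0$ define the surface
\[ \Sigma=\{(\lambda,k):\ k^2=\lambda^2-4b^2,\ \Re\lambda>0\}. \]
For $b>0$, it is the half-plane $\Re\eta>0$, with $\lambda=\eta+b^2/\eta$ and $k=\eta-b^2/\eta$.
For $b=0$, it consists of two half-planes $k=\pm\lambda$, each with the coordinate $\eta=\lambda$.
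In both cases $\dot\lambda=d\lambda/d\eta$ is positive on the boundary.
For a function $\phi$ on $\Sigma$, write $\phi_\pm=\phi(\lambda,\pm k)$, where $k>0$ for $\lambda>2b$.
Put $k_j=(\kappa_j^2-4b^2)^{1/2}$, and call $a_j^\pm=(\kappa_j,\pm k_j)$ the nodes.

Let $\mathcal B$ be the convex set of analytic functions $\beta$ on $\Sigma$ that satisfy $|\beta|\le1$, are real for real $\eta$, and have finite limits
\[ \tau_\pm=\lim_{\lambda\to+\infty}\lambda(1-\beta_\pm). \]
Put $\tau(\beta)=\frac12(\tau_++\tau_-)$.
For a real monic polynomial $G$ of degree $n$, write $G^*(\eta)=(-1)^nG(-\eta)$.
The finite Blaschke products in $\mathcal B$ have the form $G^*/G$ on each component, where the zeros of $G$ lie in $\Re\eta<0$ and $n$ is even if $b>0$.
For these, $\tau(\beta)$ is the sum of the $\lambda$-coordinates of the zeros of $\beta$.

\begin{theorem}\label{thm:dual}
For $b\ge0$, distinct $\kappa_j>2b$, and $L>0$,
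\begin{equation}\label{dual}
V(L)=\min\big\{\tau(\beta):\ \beta\in\mathcal B,\ \ \beta(a_j^-)=e^{-k_jL}\beta(a_j^+),\ j=1,\ldots,N\big\}.
\end{equation}
Every minimizer is a Blaschke product with at most $2N$ zeros.
\end{theorem}

\begin{proof}
We use Pick's theorem \cite[Ch.~I]{Gar}.
A function with $\Re F\ge0$ on $\Re\eta>0$ and prescribed values $F_i$ at points $\eta_i$ exists if and only if the matrix $(F_i+\bar F_l)/(\eta_i+\bar\eta_l)$ is positive semidefinite.
If this matrix is singular, then $F$ is unique, rational, and imaginary on the imaginary axis.

\emph{Step 1: minimizers.}
The function $B=\prod_j(\lambda-\kappa_j)/(\lambda+\kappa_j)$ satisfies the constraints.
On a component where $\beta\not\equiv1$, put $F=(1+\beta)/(1-\beta)$.
The Herglotz representation gives $F=c\eta+c'/\eta+F_0$ with $\Re F_0\ge0$, where $c=\inf_{\eta>0}F/\eta$ and $c'=\inf_{\eta>0}\eta F$.
For $b>0$ we have $\tau_+=2/c$ and $\tau_-=2b^2/c'$.
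For $b=0$ we have $\tau_\pm=2/c$ on the respective components.
So $\tau$ is lower semicontinuous, and a minimizer exists by Montel's theorem.

For a minimizer, the Pick matrix of $F_0$ at the nodes is singular.
Otherwise the values of $F_0-\epsilon\eta$ could be interpolated, which would increase $c$ without changing $\beta$ at the nodes.
Hence $\beta$ is a finite Blaschke product.

\emph{Step 2: upper bound.}
For a function $\phi$ on $\Sigma$, define the matrix
\[ \phi[U_0]=\tfrac12(\phi_++\phi_-)+(\phi_+-\phi_-)U_0/k, \]
whose eigenvalues are $\phi_\pm$.
Let $\beta$ be a finite Blaschke product satisfying the constraints.
Then $\beta[U_0]$ is rational, analytic for $\Re\lambda\ge0$, and unitary on the imaginary axis.
At each $\kappa_j$ it is a multiple of $E$.
Therefore
\begin{equation}\label{Phi}
\Phi(\lambda)=e^TD(\lambda,L)\,\beta[U_0]\,D(\lambda,0)^{-1}e=1-\frac{\tau(\beta)-u(0)+u(L)}{\lambda}+O(\lambda^{-2})
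\end{equation}
has no poles in $\Re\lambda\geq0$, and $|\Phi|\le1$ on the axis.
The maximum principle gives $\Phi\le1$ for $\lambda>0$, so $u(0)-u(L)\le\tau(\beta)$.

\emph{Step 3: multipliers.}
The constraints in \eqref{dual} remain solvable when small constants are added to them.
Indeed, values of $F$ near $1$ have a positive definite Pick matrix, even after $\epsilon(\eta+1/\eta)$ is subtracted.
The minimum is thus a finite convex function of the added constants near $0$.
A subgradient gives real numbers $m_j$ such that every minimizer $\beta$ of \eqref{dual} minimizes
\begin{equation}\label{lagr}
\tau(\beta)+\sum_a c_a\beta(a),\qquad c_{a_j^\pm}=\mp m_je^{\mp k_jL/2},
\end{equation}
over all of $\mathcal B$.
The first variation of \eqref{lagr} is the linear functional
$\mathcal L(\phi)=-\frac12\sum_\pm\lim\lambda\phi_\pm+\sum_ac_a\phi(a)$.

We now work on one component, with $\beta=G^*/G$ and $n=\deg G$.
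Let $\mathcal L$ act in the variable $\zeta$, and define $r$ by
\begin{equation}\label{r}
r\dot\lambda=2\mathcal L\Big(\frac{-\zeta\beta(\zeta)}{\zeta^2-\eta^2}\Big)
=\dot\lambda+\sum_a\frac{2c_a\beta(a)\eta_a}{\eta^2-\eta_a^2}.
\end{equation}
The variation $\beta\exp(-\epsilon\zeta/(\zeta^2+\xi^2))$, $\epsilon>0$, shows that $r\ge0$ at $\eta=i\xi$.
Put $\nu_j=c_{a_j^+}\beta(a_j^+)=-c_{a_j^-}\beta(a_j^-)$.
Then \eqref{r} becomes
\begin{equation}\label{y}
r=1+y,\qquad y\,d\lambda=\sum_j\nu_j\,d\log\frac{k-k_j}{k+k_j},\qquad y=\frac\lambda k\sum_j\frac{2\nu_jk_j}{\lambda^2-\kappa_j^2}.
\end{equation}
In particular $r_++r_-=2$, and $|y|\le1$ on the boundary.

Next vary the coefficients of $G$.
The variation of $\beta$ is $(G\,\delta G^*-G^*\delta G)/G^2$.
Its numerator ranges over all odd polynomials of degree less than $2n$, because $G$ and $G^*$ are coprime.
Since $\mathcal L$ vanishes on these variations, $\beta(\zeta)=GG^*(\zeta)/G(\zeta)^2$ can be replaced in \eqref{r} by $GG^*(\eta)/G(\zeta)^2$.
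This gives
\[ r\dot\lambda=GG^*\Big(\sum_a\frac{2c_a\eta_a}{G(\eta_a)^2(\eta^2-\eta_a^2)}-\frac{b^2}{G(0)^2\eta^2}+\delta_{n0}\Big). \]
Consequently $(r/\beta)\,d\lambda$ has at most a simple pole at each node $a$, with residue $c_a$.

Put $w=\eta^{N+1}$ if $b>0$, and $w=1$ if $b=0$.
Then $w^2r\dot\lambda P$ is an even monic polynomial in $\eta$, of degree $4N+2$ or $2N$ respectively.
It is divisible by $GG^*$, which proves the bound on the number of zeros.
It also has constant sign on the imaginary axis, so
\begin{equation}\label{fact}
w^2r\dot\lambda P=GG^*HH^*
\end{equation}
for some real monic polynomial $H$.

\emph{Step 4: an extremal solution.}
Suppose some $m_j=0$.
Then deleting $\kappa_j$ does not change the minimum in \eqref{dual}.
It cannot increase $V$, as is seen by putting $\kappa_j$ first in \eqref{chain} with a constant angle, so that $u_1=-b$.
Induction on $N$ then proves \eqref{dual}.
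So assume that all $m_j\neq0$.

Put $\hat p=GH/w$ and $\hat q=GH^*/w$.
Define real polynomial vectors $p(\lambda)$ and $q(\lambda)$ by
\begin{align*}
&\sqrt2\,p=(\hat p_+,\hat p_-)^T, &&\sqrt2\,q=(\hat q_+,\hat q_-)^T && (b=0),\\
&\hat p=\sqrt2\,(p_1+bp_2/\eta), &&\hat q=\sqrt2\,(q_1-bq_2/\eta) && (b>0).
\end{align*}
For $b>0$, the components are found by evaluating at $\eta$ and $b^2/\eta$.
In this case $H$ has odd degree, and \eqref{fact} gives $|G(0)H(0)|=b^{2N+1}$.
After exchanging $H$ and $H^*$ if necessary, $G(0)H(0)>0$.
Then, in both cases, $p$ and $q$ have the leading term $\lambda^Ne$.

For $b>0$, the right and left eigenvectors of $U_0$ are $(\eta,-b)^T$ and $(\eta,b)$, while $U_0$ is diagonal for $b=0$.
Expanding in eigenvectors and using \eqref{fact} yields
\begin{equation}\label{pair}
q^T\phi[U_0]\,p=\tfrac12P\sum_\pm(\phi r/\beta)_\pm,\qquad
p^\dagger\phi[U_0]\,p=\tfrac12|P|\sum_\pm(\phi r)_\pm .
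\end{equation}
The second identity holds for imaginary $\lambda$, where it gives $|p|^2=|P|$. Likewise $|q|^2=|P|$ there.

The conditions $(\adj D_0)e=p$ and $e^TD_L=q^T$, together with the symmetry in \eqref{sym}, define monic matrix polynomials $D_0$ and $D_L$.
Their determinants are $(-1)^Np(\lambda)^Tp(-\lambda)=P$ and $(-1)^Nq(\lambda)^Tq(-\lambda)=P$, so both are Darboux matrices.
Since $\hat p\hat q=r\dot\lambda P/\beta$ and $c_a\ne0$, neither $\hat p$ nor $\hat q$ vanishes at a node.
Hence $\ker D_0(\kappa_j)$ is spanned by $p(\kappa_j)$, which is not an eigenvector of $U_0$, and $\ker D_L(\kappa_j)=q(\kappa_j)^\perp$.
By \eqref{pair}, at $\lambda=\kappa_j$ we have
\[ q^TEp=\tfrac12P'(\kappa_j)\big(e^{k_jL/2}c_{a_j^+}+e^{-k_jL/2}c_{a_j^-}\big)=0. \]
Thus the $N$-soliton with $D(\lambda,0)=D_0$ has $D(\lambda,L)=D_L$.
For this solution, \eqref{pair} gives $\Phi=\frac12(r_++r_-)=1$.
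Then \eqref{Phi} gives $u(0)-u(L)=\tau(\beta)$.
\end{proof}

One more property of this extremal solution will be needed.
At $x=0$, the second identity in \eqref{pair} gives $e^TDU_0D^{-1}e=\frac12ky$.
Since $DU_0D^{-1}=U-D_xD^{-1}$, comparing the terms of order $1/\lambda$ gives
\begin{equation}\label{slope}
\sum_j\nu_jk_j=u_x(0).
\end{equation}

\medskip
\emph{Solitons on a zero background} ---
When $b=0$, the tallest incoming wave has the amplitude $A=\max_j\kappa_j$.
Let $R_N$ be the supremum of the ratio of the net height to $A$, over all $N$-soliton collisions and all times.

\begin{theorem}\label{thm:N}
For $b=0$, $V(L)$ is strictly increasing in each $\kappa_j$.
Hence $R_N$ is approached as all of the speeds coalesce, and
\begin{equation}\label{RN}
R_N=\sup_{L>0}\ \min\big\{\text{sum of the zeros of $\beta_+$ and $\beta_-$}\big\}.
\end{equation}
The minimum is taken over real finite Blaschke products of $\Re\lambda>0$ such that $\beta_\pm(\infty)=1$ and $\beta_--e^{-\lambda L}\beta_+=O((\lambda-1)^N)$.
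In particular, $N\le R_N\le2N-1$.
\end{theorem}

\begin{proof}
Take distinct $\kappa_j$, fix the multipliers, and let $\beta$ be any minimizer.
By Step 3, the functions $f=Br_+/(2\beta_+)$ and $g=Br_-/(2\beta_-)$ are analytic for $\Re\lambda\ge0$.
They satisfy $|f|+|g|=1$ on the axis, $\beta_+f+\beta_-g=B$, and $f+e^{-\lambda L}g=0$ at each $\kappa_j$.
So $h=(f+e^{-\lambda L}g)/B$ is analytic and $|h|\le1$.
In fact $|h|<1$, because $h\to\frac12$ as $\lambda\to+\infty$.

Put $\Delta=\beta_--e^{-\lambda L}\beta_+$.
Then $g\Delta=B(1-\beta_+h)$.
Differentiating at $\kappa_j$, where $g=\frac12B'c_{a_j^-}$, gives
\begin{equation}\label{pos}
c_{a_j^-}\Delta'(\kappa_j)=2\big(1-\beta_+(\kappa_j)h(\kappa_j)\big)>0 .
\end{equation}

Now replace $\kappa_j$ by $\kappa_j+\epsilon$, and denote the new quantities by $V^\epsilon$, $\beta^\epsilon$, $\Delta^\epsilon$.
Inserting $\beta^\epsilon$ into \eqref{lagr} gives $V^\epsilon-V\ge-c_{a_j^-}\Delta^\epsilon(\kappa_j)$, while $\Delta^\epsilon(\kappa_j+\epsilon)=0$.
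Every sequence $\epsilon\downarrow0$ has a subsequence along which $\beta^\epsilon$ converges locally uniformly to a minimizer of the original problem.
By \eqref{pos}, $\liminf(V^\epsilon-V)/\epsilon>0$.
Since $V$ is continuous, it is strictly increasing.

By scaling, $R_N$ is therefore the value of $W$ at $\kappa_1=\cdots=\kappa_N=1$.
Step 2 applies there when the constraints are counted with multiplicity.
A limit of minimizers for distinct $\kappa_j\to1$ satisfies these constraints, and lower semicontinuity of $\tau$ gives the reverse inequality.
This proves \eqref{RN}.

The lower bound is the height of the peak when all $\theta_j(0)=\pi/2$.
For the upper bound, take $\beta_+=((\lambda-1)/(\lambda+1))^{N-1}$ and $\beta_-=\beta_+(\lambda-\gamma)/(\lambda+\gamma)$, with $\gamma=\tanh(L/2)$.
\end{proof}

For two solitons, the maximization over $L$ can be carried out on any background.
Let $\kappa_1>\kappa_2$, put $\alpha=2b$, and define
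\begin{gather*}
\Omega(\lambda)=P(\lambda)\sqrt{1-\alpha^2/\lambda^2},\qquad
Y(\xi)=\frac{\xi}{\sqrt{\xi^2+\alpha^2}\,(\xi^2+\kappa_1^2)(\xi^2+\kappa_2^2)},\\
I(y)=(1+y)\log(1+y)+(1-y)\log(1-y).
\end{gather*}
For $0<s\le1/\max Y$, put
\begin{equation}\label{Lambda}
\Lambda(s)=2(\kappa_1+\kappa_2)+\alpha+\frac1\pi\int_0^\infty I(sY)\,d\xi-\min_{\mu>\kappa_1}\Big(\mu+s\int_\mu^\infty\frac{d\lambda}{\Omega}\Big).
\end{equation}
The inner minimum occurs where $\Omega(\mu)=s$.
The function $\Lambda$ is strictly convex, and it extends continuously to $\kappa_1=\kappa_2$ and to $\kappa_2=\alpha$.

For large $L$, the inverse function theorem gives a Blaschke product that satisfies the constraints in \eqref{dual} and has just two zeros, which tend to $a_1^-$ and $a_2^-$.
So $\limsup_{L\to\infty}V\le\kappa_1+\kappa_2$, locally uniformly in the parameters.
It follows that $\max(W,\kappa_1+\kappa_2)$ is continuous, and that $W$ is attained when it exceeds $\kappa_1+\kappa_2$.

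\begin{lemma}
Suppose that either
\begin{itemize}
\item[(i)] $\alpha=0$, $\kappa_1\le1$ and $W>2.2$, or
\item[(ii)] $0<\alpha<\kappa_2\le1-\alpha$, $\kappa_1\le1+\alpha$ and $W>2.7$.
\end{itemize}
Then $W=\min_s\Lambda(s)$, and the minimum occurs at an interior point $s$. At this point
\begin{gather}
W=2(\kappa_1+\kappa_2)+\alpha-\mu-\mathcal E,\qquad \mathcal E=-\frac1\pi\int_0^\infty\log(1-s^2Y^2)\,d\xi,\label{W}\\
M:=\int_\mu^\infty\frac{s}{\Omega}\,d\lambda=\frac1\pi\int_0^\infty sY\,I'(sY)\,d\xi .\label{M}
\end{gather}
\end{lemma}

\begin{proof}
Take $L$ with $V(L)=W$.
A single soliton has net height at most $\kappa_1+\alpha\le2$, so $m_1m_2\ne0$.
The extremal solution has its maximum at $x=0$.
Hence \eqref{y} and \eqref{slope} give $y=\pm s\lambda/(kP)$ for some $s\ge0$, and $|y|=sY\le1$ on the boundary.
If $s=0$, then $\beta$ vanishes at all four nodes, so $\beta=B$.
The residues $c_{a_1^\pm}$ of $d\lambda/B$ would then be equal, whereas they have opposite signs.
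So $s>0$.

The zeros of $r$ in $\Sigma$ correspond one-to-one to the roots of $\Omega^2=s^2$ in $\Re\lambda>0$.
There are at most four such roots in case (i) and at most five in case (ii).
Exactly one of them, the simple root $\mu$, is real and greater than $\kappa_1$.
By \eqref{fact}, the zeros $\lambda_i$ of $\beta$ are among these roots.
They do not include $\mu$, since $\beta_+\beta_-=\prod_i(\lambda-\lambda_i)/(\lambda+\lambda_i)$ is positive at $\kappa_1$ by the constraint.

We claim that $\beta$ has three zeros in case (i) and four in case (ii).
Otherwise it has at most two zeros, and their sum is $W$.
In case (i) we have $s\le1$, so all of the roots other than $\mu$ have real part at most $\Re\sqrt{1+i}<1.1$.
This contradicts $W>2.2$.

In case (ii) we have $\alpha<\frac12$.
Write $\lambda^2=X+iZ$, and suppose that $X\ge1.44$ and $Z>0$.
With $\psi(v)=Z/(Z^2+v^2)$,
\[ \pi-\arg\Omega=\int_{\kappa_1^2-X}^{X-\kappa_2^2}\psi\,dv-\frac12\int_{X-\alpha^2}^{X}\psi\,dv . \]
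The first interval contains $[(1+\alpha)^2-1.44,\ 1.44-(1-\alpha)^2]$, which has length at least $0.38$ and lies in $[-0.44,1.19]$.
The second has length at most $0.25$ and lies in $[1.19,\infty)$.
So $0<\arg\Omega<\pi$, and therefore every non-real root has $X<1.44$.

The same comparison with $\psi=v^{-2}$ shows that $|\Omega|$ has negative derivative for $1.2\le\lambda<\kappa_1$.
Two real zeros of $\beta$ therefore have a sum less than $1.2+1.5$.
A non-real root with $\Re\lambda\ge1.35$ would have
$Z^2>4(1.35)^2(1.35^2-1.44)>2.78$, and hence $s=|\Omega|\geq Z^2\sqrt{3/4}>2.4$.
But $s\le1/Y(\alpha)\le\sqrt2\,(1+4\alpha^4)<1.8$.
Thus two zeros give $W<2.7$, which proves the claim.

It follows that no root lies on the imaginary axis, so $s\max Y<1$, and that $\mu$ gives the only zero of $r/\beta$ in $\Sigma$.
Factor $1-y^2$ into its zeros and poles, and use $\frac1\pi\int_0^\infty\log(1+c^2/\xi^2)\,d\xi=c$ for $\Re c>0$.
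This gives \eqref{W}.

Let $(\mu,\omega)$ be the zero of $r/\beta$.
The function
\[ O=\frac{Br}{\beta}\,\frac{k}{\lambda+\alpha}\,\frac{\lambda+\mu}{k-\omega} \]
is analytic and has no zeros on the closure of $\Sigma$.
It satisfies $|O|=1+y$ on the boundary, and
\[ \Big|\frac{O(a_j^+)}{O(a_j^-)}\Big|=e^{-k_jL}\,\frac{\omega+k_j}{\omega-k_j}. \]
Apply the residue theorem to $y\log O\,d\lambda$ and take real parts.
Since $\sum_j\nu_jk_j=0$, the result is
\[ \frac1\pi\int_0^\infty sY\,I'(sY)\,d\xi=-\sum_j\nu_j\log\frac{\omega+k_j}{\omega-k_j}. \]
By \eqref{y}, the right side is $-\int_\mu^\infty y\,d\lambda$, taken along the sheet through $(\mu,\omega)$, on which $y=-s/\Omega$.
This proves \eqref{M}, which states that $\Lambda'(s)=0$.
Finally, $I(y)=\log(1-y^2)+yI'(y)$, so \eqref{W} and \eqref{M} give $\Lambda(s)=W$.
\end{proof}

\begin{theorem}\label{thm:two}
For two solitons on a zero background, the best ratio is
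\[ R_2=\sqrt{1-\rho}+\sqrt{2+2\sqrt{1+\rho^2}}\approx2.486, \]
where $\rho\approx0.8969$ is the unique root in $(0,1]$ of
\begin{equation}\label{rho}
\log\frac{|1+\sqrt{1+i\rho}\,|^4}{\rho\,(1+\sqrt{1-\rho}\,)^2}=\frac{2\sqrt{1-\rho}+4\Im\sqrt{1+i\rho}}{\rho}.
\end{equation}
The speed ratios $v_1/v_2$ for which an up wave and a down wave produce a rogue-like wave form an interval that contains $(1,2.5]$.
\end{theorem}

\begin{proof}
The profile
\[ u=2\partial_x\arctan\frac{\sinh(\epsilon(x+0.6))}{\epsilon\cosh x} \]
belongs to the collision of an up wave and a down wave with $\kappa_{1,2}=1\pm\epsilon$.
The difference $u(-0.35)-u(2.2)$ exceeds $2.485$ as $\epsilon\to0$, and it exceeds $2.46$ for $\epsilon=0.226$.

The first value shows that case (i) of the lemma applies as $\kappa_1,\kappa_2\uparrow1$.
By Theorem~\ref{thm:N}, $R_2$ equals $\min\Lambda$ at $\kappa_1=\kappa_2=1$, $\alpha=0$.
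The minimizer $s=\rho^2$ is positive, since $\Lambda'(0+)=-\infty$.
The zeros of $\beta$ tend to $\gamma=\sqrt{1-\rho}$ on one sheet, and to $\zeta=\sqrt{1+i\rho}$ and $\bar\zeta$ on the other.
Their sum is the stated value.

For $\ell=\log|\beta_+/\beta_-|$, the constraints give $\ell(\kappa_1)/\kappa_1=\ell(\kappa_2)/\kappa_2$.
In the limit this becomes $\ell(1)=\ell'(1)$, which is \eqref{rho}.
The difference of the two sides of \eqref{rho} has the derivative
\[ 2\rho^{-2}\big(1/\gamma+2\Im\zeta-2\rho\Re(1/\zeta)\big)\ge2\rho^{-2}(1-2\Im\zeta)>0, \]
and it changes sign between $0.896$ and $0.897$.

In a two-soliton collision, all relative positions of the waves occur as time passes.
Waves of equal polarity have a net height of at most $A$, by \eqref{super} below.
So a value $W\geq2A$ is attained in the collision of an up wave and a down wave.
By Theorem~\ref{thm:N}, $W/A$ is a monotone function of $v_1/v_2$.
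For $\epsilon=0.226$ we have $v_1/v_2>2.5$ and $2A=2.452<2.46$.
\end{proof}

For comparison, the symmetric profile is rogue-like only up to the speed ratio $2.25$ \cite{Anc.Maa}.

\medskip
\emph{Solitons on a non-zero background} ---
The ratio now depends also on the size of the background, and the two waves need not have equal amplitudes.
All of these parameters can be optimized.

\begin{theorem}\label{thm:bg}
Let $C$ be the minimum of the function \eqref{Lambda} for $\kappa_1=\frac32$, $\kappa_2=\alpha=\frac12$.
Then $2.721<C<2.729$.
In every two-soliton collision on a non-zero background, the net height is less than $CA$ at all times.
The constant $C$ is best possible.
For $b>0$, it is approached by a fast up wave and a slow down wave of equal amplitude as $A\to4b$, so that $v_1/v_2\to19/3$.
\end{theorem}

\begin{proof}
\emph{Step 1: polarities.}
Let $\vartheta_j'=-d_j$ with $d_j=2b+\kappa_j\sin\vartheta_j$, so that each $d_j$ has a constant sign.
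The superposition formula for B\"acklund transformations \cite{Wad,Mat.Sal} reads
\begin{equation}\label{super}
u-b=\frac{(\kappa_1^2-\kappa_2^2)(d_1-d_2)}{|\kappa_1e^{i\vartheta_1}-\kappa_2e^{i\vartheta_2}|^2}.
\end{equation}
The fast wave is up when $d_1>0$, and the slow wave is up when $d_2<0$.
If both are up, then $u>b$.
Also, \eqref{chain} with $\kappa_2$ applied first gives $u-b\le\kappa_1+\kappa_2\sin\vartheta_2<\kappa_1-2b=A$.
The net height is then at most $A$.

In every other case, $A\ge\kappa_1-\alpha$ and $A\ge\kappa_2+\alpha$.
After scaling to $A=1$, the parameters lie in the region of case (ii) of the lemma.
Call the line $\kappa_1=1+\alpha$, $\kappa_2=1-\alpha$ the \emph{ridge}.
It ends at the \emph{corner} $\alpha=\frac12$.

At the corner, a solution is given by $t_1=\sqrt2\tanh(x/\sqrt2)$ and $t_2=\frac12x-\frac15$, where $t_j=\tan(\frac\pi4-\frac12\vartheta_j)$.
For this solution, \eqref{super} becomes
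\[ u-b=\frac{2\big(1-2t_1^2+(2-t_1^2)t_2^2\big)}{(1+t_1t_2)^2+4(t_1-t_2)^2}. \]
This is greater than $1.936$ at $x=-0.1$ and less than $-0.785$ at $x=2.2$.
By continuity of $V$, we have $W>2.721$ on the ridge near the corner.
By the lemma, $W\to C$ there, and $C>2.721$.

It remains to show that $W<C$ wherever $W>2.72$.
At such points $W=\Lambda(s)$ with $\Lambda'(s)=0$ and $\Lambda''(s)>0$.
So the derivatives of $W$ with respect to the parameters are those of $\Lambda$ at fixed $s$ and $\mu$.

\emph{Step 2: moving to the ridge.}
Put $\delta=\mu-\kappa_1$.
By \eqref{W},
\[ 2.72<W=\kappa_1+2\kappa_2+\alpha-\delta-\mathcal E,\qquad \kappa_1+2\kappa_2+\alpha\le\min(3,\ 1+4\kappa_2,\ 3\kappa_1+\tfrac12). \]
Hence $\delta+\mathcal E<0.28$, $\kappa_2>0.43$ and $\kappa_1>0.74$.

The inequality $yI'(y)\le-2\log(1-y^2)$ gives $M\le2\mathcal E$.
Also $s/\Omega\le\delta\mu^2/((\lambda-\kappa_1)\lambda^2)$ for $\lambda\ge\mu$, so the Cauchy--Schwarz inequality gives $M\le(\delta\mu/3)^{1/2}$.
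Using the first bound when $\delta\ge0.14$ and the second when $\delta<0.14$, we obtain $M<0.28$.

Let $\langle\cdot\rangle_\lambda$ and $\langle\cdot\rangle_\xi$ denote averages whose weights are the two integrands in \eqref{M}.
Integrating the derivative of $s/\Omega$ gives
\begin{equation}\label{one}
1=M\Big\langle\frac{2\lambda}{\lambda^2-\kappa_1^2}+\frac{2\lambda}{\lambda^2-\kappa_2^2}+\frac{\alpha^2}{\lambda(\lambda^2-\alpha^2)}\Big\rangle_\lambda .
\end{equation}
From \eqref{Lambda},
\[ \frac{\partial W}{\partial\kappa_j}=2-M\Big\langle\frac{2\kappa_j}{\lambda^2-\kappa_j^2}\Big\rangle_\lambda-M\Big\langle\frac{2\kappa_j}{\xi^2+\kappa_j^2}\Big\rangle_\xi . \]
By \eqref{one}, the second term is less than $1$ in size for $j=1$, and less than $\frac12$ for $j=2$.
The third is at most $2M/\kappa_j$ in size, which is less than $0.76$ for $j=1$ and less than $1.31$ for $j=2$.
So both derivatives are positive.
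Raising first $\kappa_1$ and then $\kappa_2$ therefore increases $W$ and leads to the ridge.

\emph{Step 3: the ridge for $\alpha\le\frac13$.}
We show that $\min\Lambda<2.72$ here, so that this part of the ridge cannot be reached.
With $z=\xi^2+\alpha^2$, we have $Y=\xi z^{-1/2}/((z+1)^2-4\alpha^2)$.
At fixed $\xi$, the derivative of $-\log Y$ with respect to $\alpha^2$ has the sign of $5z^2-2z+1-4\alpha^2\geq\frac45-4\alpha^2>0$.
So $Y$ decreases as $\alpha$ increases.

For $\alpha\le\frac15$, use $\Omega\le(\lambda^2-1)^2$ and the value of $s$ that is optimal at $\alpha=0$.
This gives $\min\Lambda\le R_2+\alpha<2.69$.

For $\frac15\le\alpha\le\frac13$, take $s=1105/1296$.
This is admissible, since $Y\le(25/24)^2$.
With $\lambda=\kappa_1+v$, we have $\Omega\le P=v(v+2\alpha)(v+2)(v+2+2\alpha)$, which increases with $\alpha$.
At $\alpha=\frac13$, the equation $P=s$ holds for $v=\frac16$.
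Hence the minimum in \eqref{Lambda} is at least
\[ \kappa_1+\tfrac16+\tfrac{9}{32}\,s\log\tfrac{425}{169}>\kappa_1+0.387 . \]
At $\alpha=\frac15$, put $c^2=1-\alpha^2$ and $a=\alpha/c$.
Then
\[ \frac1\pi\int_0^\infty Y^2d\xi\le\frac1\pi\int_0^\infty\frac{\xi^2\,d\xi}{(\xi^2+\alpha^2)(\xi^2+c^2)^4}=\frac{a^2+4a+5}{32c^7(1+a)^4}<0.1005 . \]
Since $I(y)\le(2\log2)y^2$, it follows that $\Lambda(s)<3+0.102-0.387<2.72$ throughout this range of $\alpha$.

\emph{Step 4: the ridge for $\alpha\geq\frac13$.}
Differentiating \eqref{Lambda} along the ridge and using \eqref{one} gives
$dW/d\alpha=M(\langle T\rangle_\lambda-\langle K\rangle_\xi)$, where
\[ T=\frac2{\lambda+\kappa_1}+\frac2{\lambda-\kappa_2}-\frac{\alpha}{\lambda(\lambda+\alpha)},\qquad
K=\frac{2\kappa_1}{\xi^2+\kappa_1^2}-\frac{2\kappa_2}{\xi^2+\kappa_2^2}+\frac{\alpha}{\xi^2+\alpha^2}. \]
Because $\alpha\le\kappa_2\le2\alpha$, the last two terms of $K$ have a non-positive sum.
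So $K\le2/\kappa_1$.

With $z=\lambda+\alpha>1+2\alpha$, we have
\[ \lambda T=4-\frac{4(\alpha z-1)}{z^2-1}-\frac\alpha z\ge4-\frac13-\frac14>\frac{10}3, \]
where we used $\alpha\le\frac12$ and $z^2-6z+11>0$.
Since $\lambda^4/\Omega$ is decreasing, Chebyshev's integral inequality gives
$\langle1/\lambda\rangle_\lambda\ge\int_\mu^\infty\lambda^{-5}d\lambda\big/\int_\mu^\infty\lambda^{-4}d\lambda=3/(4\mu)$.
Also $\mu<\kappa_1+0.28<\frac54\kappa_1$.
Therefore $\langle T\rangle_\lambda>5/(2\mu)>2/\kappa_1$.
So $W$ increases strictly along the ridge to its limit $C$, which proves that $W<C$.

\emph{Step 5: sharpness.}
Near the corner, the extremal solution has $u(0)-b\ge W-\kappa_1-\kappa_2>0.7$.
If its fast wave were down, \eqref{super} would give
$u-b\le(\kappa_1+\kappa_2)(\kappa_2-\alpha)/(\kappa_1-\kappa_2)$, which tends to $0$.
So the fast wave is up, and by Step 1 the slow wave is down.
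On the ridge both have amplitude $1$, so the ratio tends to $C$.
The speed ratio tends to $(\frac94+\frac18)/(\frac14+\frac18)=\frac{19}3$.

Finally, at the corner we have $Y<0.685$ and $\frac1\pi\int_0^\infty Y^2d\xi=\frac7{96}$.
With $\omega^2=\mu^2-\frac14$,
\[ \int_\mu^\infty\frac{d\lambda}\Omega=\frac1{4\sqrt2}\log\frac{\omega+\sqrt2}{\omega-\sqrt2}-\frac1{2\omega}. \]
Take $\mu=1.65$, so that $s=\Omega(\mu)=1.1133\ldots$ and $I(sY)\le1.132\,s^2Y^2$.
Then $C\le\Lambda(s)<4.5+0.1024-1.874<2.729$.
\end{proof}

\medskip
\emph{Conclusions} ---
The largest wave in a collision of two mKdV solitons occurs away from the symmetric instant.
The sharp bound on its net height is $2.486$ times the tallest incoming wave on a zero background, and $2.72\ldots$ times on a non-zero background.
The first value is reached in the limit of a double-pole solution, and the second in the limit of an up wave colliding with an algebraic soliton.
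A shift of $u$ and a Galilean transformation carry Theorems~\ref{thm:dual} and \ref{thm:bg} over to the focusing Gardner equation \cite{Slu}.

For any number of solitons, formula \eqref{dual} gives the exact two-point height, and \eqref{RN} gives the best ratio on a zero background.
Two questions are not settled here: the limiting behaviour of $R_N/N$, and the best ratio for three or more solitons on a non-zero background.

\end{document}
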